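\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{VK}{Van Kampen's Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\Sph{\mathbb{S}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\cY{\mathcal{Y}}
\def\rH{\widetilde{H}}
\def\zero{\hat 0}
\def\one{\hat 1}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\alt}{alt}

\begin{document}

\title[Flags and middle faces]{Flags, middle faces, and crossing numbers for polytopes with simple ridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any asked whether the number of complete flags of a $d$-polytope is at most a constant $c_d$ times its number of faces. We prove this in every dimension for polytopes whose faces of codimension two are simple. More generally, it holds whenever a fixed proportion of the flags have a vertex of bounded degree in their face of codimension two. The faces of a single middle dimension suffice. The main step is a linear bound of Gr\"unbaum--Kalai--Sarkaria type for cells of arbitrary shape and bounded size.
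\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $P$ be a convex polytope of dimension $d \geq 3$. Write $f_k(P)$ for the number of its $k$-dimensional faces, $N(P)$ for the number of all its nonempty faces, and $\Phi(P)$ for the number of its complete flags
\[
F_0 \subset F_1 \subset \cdots \subset F_{d-1}, \qquad \dim F_i = i.
\]
Our terminology follows \cite{Ziegler95}. In particular, a \emph{ridge} is a face of dimension $d-2$. B\'ar\'any asked whether there is a constant $c_d$ such that
\[
\Phi(P) \leq c_d \, N(P)
\]
for all $d$-polytopes \cite{Kalai17}. This is clear for simple and for simplicial polytopes, and it follows from Euler's formula when $d \leq 4$. Bondarenko and Poliakova \cite{BP26} recently obtained the first general bound whose exponent is independent of $d$. They prove $\Phi(P) \leq c_d N(P)^4$, note that their method can be modified to give exponent two, and obtain exponent $4/3$ in dimension five.

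Here we prove the linear bound in all dimensions under a hypothesis on the ridges.

\begin{theorem} \label{simple ridges}
For each $d \geq 3$ there is a constant $c_d$ such that, if all ridges of a $d$-polytope $P$ are simple, then
\[
\Phi(P) \leq c_d \, f_k(P) \quad \mbox{ for } \quad \lfloor d/2 \rfloor - 1 \leq k \leq \lceil d/2 \rceil .
\]
\end{theorem}

\noindent The range of $k$ is best possible; see Example~\ref{cyclic}. The hypothesis holds for all polytopes with simple facets, and hence for generic projections of simple polytopes of any dimension. It places no bound on the sizes of the faces or of the vertex figures. By polarity, the conclusion also holds when every facet of $P$ is simple in edges.

Simplicity may be replaced by a degree bound, and that bound is needed for only some of the flags.

\begin{theorem} \label{main}
For all $d \geq 3$, $D \geq 1$, and $\varepsilon > 0$, there is a constant $c$ with the following property. Let $P$ be a $d$-polytope in which at least $\varepsilon \Phi(P)$ complete flags are such that $F_0$ lies on at most $D$ edges of $F_{d-2}$. Then
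\[
\Phi(P) \leq c \, f_k(P) \quad \mbox{ for } \quad \lfloor d/2 \rfloor - 1 \leq k \leq \lceil d/2 \rceil .
\]
\end{theorem}

\noindent Theorem~\ref{simple ridges} is the case $D = d-2$ and $\varepsilon = 1$. Since $\Phi(P)$ is the sum of $\Phi(z)\Phi(P/z)$ over the $k$-faces $z$, the conclusion says that an average $k$-face and its quotient both have bounded size. This extends, without explicit constants, the bounds on average faces proved by Nikulin for simple polytopes \cite{Nikulin82} and by Khovanskii for polytopes that are simple in edges \cite{Khovanskii86}.

\begin{remark}
We do not answer B\'ar\'any's question for all polytopes. The hypothesis of Theorem~\ref{main} is automatic for $d \leq 5$ (Example~\ref{five}). In higher dimensions, the theorem shows that along any sequence of $d$-polytopes with $\Phi/N \to \infty$, the degree of $F_0$ in $F_{d-2}$ must tend to infinity in probability, for a uniformly random flag.
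\end{remark}

Our proof depends on counting cells in a sphere. Recall that a finite regular cell complex is \emph{strongly regular} if any two closed cells meet in a closed cell or not at all.

\begin{theorem} \label{cells}
For all $j, s \geq 1$ there is a constant $c$ such that
\[
f_j(Y) \leq c \, f_{j-1}(Y)
\]
for every strongly regular complex $Y$ that embeds topologically in the sphere $\Sph^{2j}$ and whose $j$-cells have at most $s$ vertices.
\end{theorem}

\noindent For simplicial complexes, such a bound is the subject of the Gr\"unbaum--Kalai--Sarkaria conjecture; see \cite{KNN16}. Adiprasito obtained the constant $j+2$ for piecewise linear embeddings of simplicial complexes, by means of Lefschetz theorems \cite{Adiprasito18}. We need cells of arbitrary shape, and also a stronger statement (Proposition~\ref{relative cells}) in which the boundary of a cell is replaced by any nonzero homology class of a subcomplex.

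In outline, the argument for Theorem~\ref{main} is as follows. If there are many more flags than faces, then every face between a typical vertex and a ridge containing it must lie in many ridges or have many vertices. These two conditions define an ideal and a filter that cover an interval of the face lattice. In Section~\ref{ideals} we show that one of the two has local homology in or above the middle degree. In Sections~\ref{crossings} and \ref{spheres} we show that such homology is rare, by localizing a matrix of crossing numbers at the faces where cells meet. The count is completed in Section~\ref{counting}, and the necessary linear algebra is in the Appendix.

Throughout, chains, homology, and matrices have coefficients in an algebraic closure $\F$ of $\F_2$, unless another field is specified. The homology of a poset is that of its order complex, and $\rH_{-1}(\emptyset) = \F$.

\section{Ideals and filters in face lattices} \label{ideals}

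Let $M$ be the face lattice of a polytope, with rank function $\rk$, least element $\zero$, and greatest element $\one$ of rank $m \geq 1$. An \emph{ideal} is a subset of $M$ that is closed downward, and a \emph{filter} is one that is closed upward.

\begin{proposition} \label{covering}
Let $I$ be an ideal and $J$ a filter in $M$, with $\one \notin I$, $\zero \notin J$, and $I \cup J = M$. Then there are $x \in I$, $y \in J$, and integers $p, q \geq 0$ such that
\[
\rH_{p-1}(I_{>x}) \neq 0, \qquad \rH_{q-1}(J_{<y}) \neq 0,
\]
and
\[
p + q + 1 \geq \max \{ m - \rk x, \ \rk y \}.
\]
\end{proposition}

\noindent For Boolean lattices, this is an Alexander dual form of a case of the topological Hall theorem of Aharoni--Haxell and Meshulam \cite{AH00, Meshulam01}. Compare also \cite{AB06, KM05}.

Let $E$ be the vector space with basis the intervals $[z,w]$ of $M$, graded by $\rk w - \rk z$, and set
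\[
\delta [z,w] = \sum_{z' \lessdot z} [z',w] + \sum_{w' \gtrdot w} [z,w'].
\]
Every interval of length two has exactly two middle elements, so $\delta^2 = 0$. We will use the following observation and its dual. For $u \neq \zero$, the span of $[\zero,u]$, with differential $z \mapsto \sum_{z' \lessdot z} z'$, is acyclic, because it is the augmented cellular chain complex of a polytope.

\begin{lemma} \label{interval complex}
Let $E_{x,y} \subset E$ be the subcomplex spanned by the intervals $[z,w]$ with $z \leq x$ and $w \geq y$. If $H^i(E_{x,y}) \neq 0$, then $i \geq \rk y$ and $i \geq m - \rk x$.
\end{lemma}

\begin{proof}
Filter $E_{x,y}$ by the rank of $w$. The associated graded complex has one summand for each $w \geq y$, in which $z$ ranges over $[\zero, w \wedge x]$. This summand is acyclic unless $w \wedge x = \zero$, and in that case it is concentrated in degree $\rk w \geq \rk y$. The second inequality is dual to the first.
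\end{proof}

\begin{proof}[Proof of Proposition~\ref{covering}]
Let $E_I$ and $E_J$ be the subcomplexes of $E$ defined by the conditions $z \in I$ and $w \in J$, respectively. Filtering by the rank of $w$ shows that $E_J$ is acyclic, since $\zero \notin J$. Dually, $E_I$ is acyclic. If $z \notin I$ and $z \leq w$, then $w \in J$, so $E = E_I + E_J$. The sum of the intervals $[z,z]$ is a nonzero cocycle of degree zero. Hence the Mayer--Vietoris sequence gives
\[
H^1(E_I \cap E_J) \cong H^0(E) \neq 0.
\]

Write $C_*$ for unreduced chains on order complexes, and consider
\[
G = \bigoplus_{z \leq w} C_*(I_{\geq z}) \otimes C_*(J_{\leq w}).
\]
Place the term $C_p \otimes C_q$ indexed by $[z,w]$ in degree $\rk w - \rk z - p - q$. The differential on $G$ is the sum of the two simplicial boundary maps and the map induced by $\delta$ and the inclusions of posets. The poset $I_{\geq z}$ is a cone if $z \in I$ and is empty otherwise, and similarly for $J_{\leq w}$. Filtering by the length of $[z,w]$, we see that augmentation is a quasi-isomorphism from $G$ to $E_I \cap E_J$. In particular, $H^1(G) \neq 0$.

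For a basis element of $G$, let $x$ be the least element of its chain in $I$, and let $y$ be the greatest element of its chain in $J$. Each term of the differential either preserves both $x$ and $y$ or decreases $\rk y - \rk x$. For the resulting filtration, the associated graded complex is
\[
\bigoplus_{x \in I, \ y \in J} \widetilde C_{*-1}(I_{>x}) \otimes \widetilde C_{*-1}(J_{<y}) \otimes E_{x,y}.
\]
Some summand has nonzero cohomology in degree one. By the K\"unneth formula, there are $x,y,p,q$ such that $\rH_{p-1}(I_{>x})$, $\rH_{q-1}(J_{<y})$, and $H^{p+q+1}(E_{x,y})$ are all nonzero. Now apply Lemma~\ref{interval complex}.
\end{proof}

\section{Localization of crossing numbers} \label{crossings}

Let $K$ be a simplicial complex on a finite set $V$. We allow elements of $V$ that are not vertices of $K$. For $S \subset V$, let $K[S]$ be the complex of faces of $K$ contained in $S$, and let $S^{(j)}$ be the $j$-skeleton of the full simplex on $S$.

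\begin{theorem} \label{set systems}
Fix $j, s \geq 1$. Let $\cS$ be a family of subsets of $V$, each of size at most $s$, satisfying the following conditions.
\begin{enumerate}
\item For each $S \in \cS$, the group $\rH_{j-1}(K[S])$ is nonzero.
\item For distinct $S, S' \in \cS$, the intersection $S \cap S'$ is a face of $K$, possibly empty.
\item There is a continuous map from $X = \bigcup_{S \in \cS} S^{(j)}$ to $\Sph^{2j}$ under which $S^{(j)}$ and $S'^{(j)}$ have disjoint images whenever $S \cap S' = \emptyset$.
\end{enumerate}
Then $|\cS| \leq c \, f_{j-1}(K)$, where $c$ depends only on $j$ and $s$.
\end{theorem}

\noindent Ranks of partially specified matrices have been used as obstructions to embeddings by Fulek and Kyn\v{c}l \cite{FK19} and by Dzhenzher and Skopenkov \cite{DS22}. Passing from an embedded complex to its links is also an established method; see \cite{Parsa18}. Our proof combines these ideas.

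Identify $V$ with a set of integers. For disjoint finite sets $\sigma, \tau \subset \R$, let $\alt(\sigma,\tau) \in \F$ be one if their elements alternate along the line, and zero otherwise. We extend functions of pairs of simplices bilinearly to chains. The topological input is the invariance of the van Kampen obstruction modulo two \cite{vanKampen33}, \cite[Section~2]{FKT94}, in the following form.

\begin{VK}
Let $g$ be a piecewise linear map in general position from a $j$-dimensional simplicial complex on $V$ to $\R^{2j}$. Then there is an $\F_2$-valued function $\varphi$, defined on pairs consisting of a $(j-1)$-simplex and a $j$-simplex, such that
\[
|g(\sigma) \cap g(\tau)| + \alt(\sigma,\tau) = \varphi(\partial \sigma, \tau) + \varphi(\partial \tau, \sigma)
\]
modulo two, for all disjoint $j$-simplices $\sigma$ and $\tau$.
\end{VK}

\noindent Here $\alt(\sigma,\tau)$ is the crossing number for the linear map that places $V$ in order on the moment curve.

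We begin the proof of Theorem~\ref{set systems} with two reductions, each of which changes $|\cS|$ by a factor depending only on $s$. By passing to a subfamily and decreasing $s$, we may assume that all members of $\cS$ have size $s$. Next, a random coloring of $V$ by $[s] = \{1, \ldots, s\}$ is bijective on a given member with probability $s!/s^s$. So we may assume that $V$ is colored and that each $S \in \cS$ has exactly one element $S_a$ of each color $a$. For $T \subset [s]$, write $S_T = \{S_a : a \in T\}$.

Let $L_T$ be the space of $\cS \times \cS$ matrices whose $(S,S')$ entry vanishes unless $S_T = S'_T$. These matrices are block diagonal, with one block for each value of $S_T$.

\begin{definition} \label{matrix chains}
A \emph{matrix $i$-chain} is a collection $A = (A_T)$ of matrices $A_T \in L_T$, indexed by the subsets $T \subset [s]$ of size $i$. Its size and, for $i \geq 1$, its boundary are given by
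\[
\|A\| = \sum_T \rk A_T \quad \mbox{ and } \quad (\partial A)_T = \sum_{a \notin T} A_{T \cup a}.
\]
For $i \geq 1$, we call $A$ a \emph{cycle} if $\partial A = 0$. A matrix $0$-chain is a \emph{cycle} if it vanishes on all pairs $(S,S')$ that differ in every color.
\end{definition}

\begin{proposition} \label{filling}
Every matrix $i$-cycle $B$ is the boundary of a matrix $(i+1)$-chain $A$ with $\|A\| \leq c_s \|B\|$, where $c_s$ depends only on $s$.
\end{proposition}

\noindent The proof is in the Appendix.

For each $S \in \cS$, choose a reduced $(j-1)$-cycle $\gamma_S$ in $K[S]$, with coefficients in $\F_2$, that is not a boundary in $K[S]$. Choose also a $j$-chain $e_S$ in $S^{(j)}$, with coefficients in $\F_2$, such that $\partial e_S = \gamma_S$. For a matrix chain $A$, let $A^+$ be the chain obtained by adding to each $A_T$ its transpose. This operation commutes with $\partial$, and $(A^+)^+ = 0$.

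The following construction is modeled on Steenrod's cup-$i$ products \cite{Steenrod47}.

\begin{lemma} \label{tower}
There are matrix $i$-chains $\Psi^i = (\Psi_T)_{|T| = i}$, for $0 \leq i \leq j$, with the following properties.
\begin{enumerate}
\item If $S \cap S' = \emptyset$, then $\Psi_\emptyset(S,S') = \alt(e_S, e_{S'})$.
\item Each $\Psi_T$ has rank at most $f_{j-1}(K)$.
\item For $i < j$, we have $(\Psi^i)^+ = \partial \Psi^{i+1}$.
\item For $|T| = j$, the entry $\Psi_T(S,S)$ is the coefficient of $S_T$ in $\gamma_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $T$ with $|T| \leq j$. For $u \in V$ of color $b \notin T$, define the shifted point
\[
u^T = u + \tfrac13 (-1)^{\# \{a \in T \, : \, a < b\}}.
\]
Let $\sigma$ and $\tau$ be simplices of $X$. If $\sigma \cap \tau$ contains a set $\rho$ whose colors are exactly $T$, put
\[
\psi_T(\sigma,\tau) = \alt\big(\sigma \smallsetminus \rho, \ (\tau \smallsetminus \rho)^T \big).
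\]
Otherwise put $\psi_T(\sigma,\tau) = 0$. Define $\Psi_T(S,S') = \psi_T(e_S, e_{S'})$. Then $\Psi_T$ is in $L_T$, and (1) is clear.

For disjoint sets $\alpha, \beta \subset \R$ of the same positive size, we claim that
\[
\alt(\alpha,\beta) = \sum_{w \in \beta} \alt(\alpha, \beta \smallsetminus w).
\]
If $\alpha$ and $\beta$ alternate, then the only nonzero term comes from the unique element of $\beta$ outside the convex hull of $\alpha$. If they do not alternate but some term is nonzero, then one gap of $\alpha$ contains two elements of $\beta$, and these give exactly two nonzero terms. This proves the claim. It follows that $\psi_T(\sigma,\tau) = \psi_T(\sigma, \partial \tau)$ for $j$-simplices $\sigma$ and $\tau$. Therefore $\Psi_T(S,S') = \psi_T(e_S, \gamma_{S'})$. Since $\gamma_{S'}$ lies in $C_{j-1}(K)$, this proves (2).

For (3), let $|T| < j$, and let $\sigma$ and $\tau$ be $j$-simplices. We must show that
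\[
\psi_T(\sigma,\tau) + \psi_T(\tau,\sigma) = \sum_{a \notin T} \psi_{T \cup a}(\sigma,\tau).
\]
We may assume that $\rho$ exists, since otherwise all terms vanish. Then $\psi_T(\tau,\sigma)$ is obtained from $\psi_T(\sigma,\tau)$ by reversing the directions of all the shifts. Reverse them one color at a time, in decreasing order. The step at color $a$ has no effect unless $\sigma$ and $\tau$ share a vertex $u$ of that color, and in that case it exchanges two adjacent copies of $u$. If either order is alternating, then so is the sequence obtained by deleting both copies. Conversely, this shorter sequence is nonempty, and if it is alternating then exactly one of the two orders is alternating. At this step, precisely the shifts of the colors greater than $a$ have been reversed. The change is therefore $\psi_{T \cup a}(\sigma,\tau)$, as required.

Finally, suppose $|T| = j$. Two single points always alternate, so $\Psi_T(S,S)$ is the square of the number of simplices of $e_S$ that contain $S_T$. Modulo two, this is the coefficient of $S_T$ in $\partial e_S$, which proves (4).
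\end{proof}

\begin{proof}[Proof of Theorem~\ref{set systems}]
By compactness, condition (3) of the theorem is preserved under small perturbations of the map. A piecewise linear approximation misses a point of $\Sph^{2j}$, so we may assume that we have a piecewise linear map to $\R^{2j}$ in general position. Take $\varphi$ from Van Kampen's Lemma, and set
\[
A^0(S,S') = \varphi(\gamma_S, e_{S'}).
\]
This matrix has rank at most $f_{j-1}(K)$. By Lemma~\ref{tower}(1), $\Psi^0 + (A^0)^+$ vanishes on disjoint pairs, so it is a cycle.

We now construct matrix chains $A^1, \ldots, A^{j+1}$ such that
\begin{equation} \label{descent}
\Psi^i + (A^i)^+ = \partial A^{i+1} \quad \mbox{ for } 0 \leq i \leq j.
\end{equation}
Once the left side is known to be a cycle, Proposition~\ref{filling} provides $A^{i+1}$. If $i < j$, then adding (\ref{descent}) to its transpose and using Lemma~\ref{tower}(3) gives
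\[
\partial \Psi^{i+1} = \partial (A^{i+1})^+.
\]
So $\Psi^{i+1} + (A^{i+1})^+$ is a cycle, and the construction continues. By Lemma~\ref{tower}(2) and the bound in Proposition~\ref{filling}, we have $\|A^{j+1}\| \leq c \, f_{j-1}(K)$ for a constant $c$ depending only on $j$ and $s$.

Take diagonal entries in (\ref{descent}) for $i = j$. The diagonal entries of $(A^j)^+$ vanish, so Lemma~\ref{tower}(4) says that
\[
\gamma_S = \partial \bigg( \sum_{|T| = j+1} A^{j+1}_T(S,S) \cdot S_T \bigg)
\]
as simplicial chains. Since $\gamma_S$ is not a boundary in $K[S]$, there is some $T$ with $A^{j+1}_T(S,S) \neq 0$ and $S_T \notin K$. By condition (2), no other member of $\cS$ contains $S_T$. Hence $S$ indexes a nonzero $1 \times 1$ block of $A^{j+1}_T$. This holds for every $S$, so $|\cS| \leq \|A^{j+1}\|$.
\end{proof}

\section{Applications to cell complexes in spheres} \label{spheres}

Let $Y$ be a strongly regular complex. All cells are taken to be closed. If every vertex of a cell $y$ lies in a cell $z$, then $y \subset z$, for otherwise a minimal face of $y$ not contained in $z$ would meet $z$ in a sphere. In particular, cells are determined by their vertices, and a cell with $s$ vertices has at most $2^s$ faces.

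\begin{proposition} \label{relative cells}
Fix $j, s \geq 1$, and suppose $Y$ embeds in $\Sph^{2j}$. Let $I$ be a subcomplex of $Y$, and let $\cY$ be a set of cells not in $I$, each with at most $s$ vertices. Assume that
\begin{enumerate}
\item $\rH_{j-1}(I \cap y) \neq 0$ for every $y \in \cY$, and
\item each cell not in $I$ is contained in at most $t$ members of $\cY$.
\end{enumerate}
Let $n$ be the number of cells of $I$ that are contained in some member of $\cY$. Then $|\cY| \leq c \, t \, n$, where $c$ depends only on $j$ and $s$.
\end{proposition}

\begin{proof}
A member of $\cY$ meets at most $2^s t$ members, itself included, in a cell outside $I$. Choosing greedily, we find a subset $\cY'$ of size at least $|\cY|/(2^s t)$ in which any two distinct members are disjoint or meet in a cell of $I$.

Let $\cS$ consist of the vertex sets $S_y$ of the cells $y \in \cY'$. Let $K$ be the simplicial complex generated by the vertex sets of the $n$ cells in the statement. Then $f_{j-1}(K) \leq 2^s n$, and condition (2) of Theorem~\ref{set systems} holds.

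The complex $K[S_y]$ is covered by the simplices on the vertex sets of the cells of $I \cap y$. This cover has the same nerve as the cover of $I \cap y$ by its cells, and in both covers all nonempty intersections are contractible. By the nerve theorem, $K[S_y]$ is homotopy equivalent to $I \cap y$. This gives condition (1).

Since cells are contractible, induction over skeleta gives a continuous map $\bigcup S_y^{(j)} \to Y$ that takes each simplex into the smallest cell containing its vertices. Cells with no common vertex are disjoint, so condition (3) holds as well. The proposition now follows from Theorem~\ref{set systems}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cells}]
Apply Proposition~\ref{relative cells} with $I$ the $(j-1)$-skeleton, $\cY$ the set of $j$-cells, and $t = 1$. Every proper face of a $j$-cell lies in a $(j-1)$-cell with at most $s$ vertices, so $n \leq 2^s f_{j-1}(Y)$.
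\end{proof}

\begin{corollary} \label{small faces}
Let $P$ be a $d$-polytope with $d \geq 3$, and suppose $\lfloor d/2 \rfloor - 1 \leq k \leq \lceil d/2 \rceil$. The number of nonempty proper faces of $P$ that have at most $s$ vertices and lie in at most $s$ facets is at most $c \, f_k(P)$, where $c$ depends only on $d$ and $s$.
\end{corollary}

\begin{proof}
The proper faces with at most $s$ vertices form a subcomplex $Y$ of $\partial P$. For $i > k$ we have $2i \geq d-1$, so $Y$ embeds in $\Sph^{2i}$, and Theorem~\ref{cells} bounds $f_i(Y)$ by a constant times $f_{i-1}(Y)$. Iterating this accounts for the faces of dimension at least $k$. The same argument for the polar polytope, with $d-1-k$ in place of $k$, accounts for the rest.
\end{proof}

\section{Counting complete flags} \label{counting}

Let $P$ be a $d$-polytope with $d \geq 3$. For a nonempty face $z$, let $\lambda(z)$ be its number of vertices, and let $\mu(z)$ be the number of ridges that contain it. Let $\cP$ be the set of pairs $(v,R)$ in which $R$ is a ridge and $v$ is a vertex of $R$ lying on at most $D$ edges of $R$. For such a pair, the interval $[v,R]$ is the face lattice of a polytope with at most $D$ vertices. It has rank $d-2$ and at most $s = 2^D$ elements.

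\begin{proposition} \label{pairs}
For every integer $r \geq 2$ and every $k$ with $\lfloor d/2 \rfloor - 1 \leq k \leq \lceil d/2 \rceil$,
\[
|\cP| \leq \frac{c'}{r} \, \Phi(P) + c'' f_k(P),
\]
where $c'$ depends only on $d$ and $D$, and $c''$ depends only on $d$, $D$, and $r$.
\end{proposition}

\begin{proof}
The functions $\lambda$ and $\mu$ together take at most $2s$ values on $[v,R]$. So, for each pair in $\cP$, there is a number
\[
t \in \{2, \, 2r, \, 2r^2, \ldots, 2r^{2s}\}
\]
such that neither function takes a value in $(t, rt]$ on $[v,R]$. It suffices to bound the set $\cP_t$ of pairs for which a fixed $t$ has this property. Put
\[
I = \{ z : \mu(z) > t \} \quad \mbox{ and } \quad J = \{ z : \lambda(z) > t \}.
\]
On each $[v,R]$, these restrict to an ideal that does not contain $R$ and a filter that does not contain $v$.

Consider first the pairs for which $[v,R]$ contains a face $z$ outside $I \cup J$. Each such $z$ arises from at most $t^2$ pairs. It has at most $t$ vertices, and it lies in at most $2t$ facets, because every facet through $z$ contains a ridge through $z$. By Corollary~\ref{small faces}, the number of these pairs is at most $f_k(P)$ times a constant depending only on $d$ and $t$.

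For every other pair in $\cP_t$, apply Proposition~\ref{covering} to $[v,R]$. We obtain $x \in I$ and $y \in J$ in this interval, and integers $0 \leq p, q \leq d$, such that
\[
\rH_{p-1}\big(I \cap (x,R)\big) \neq 0, \qquad \rH_{q-1}\big(J \cap (v,y)\big) \neq 0,
\]
and
\[
2(p+q+1) \geq (d - 2 - \dim x) + \dim y.
\]
The last inequality forces at least one of
\[
\mbox{(a)} \ \ 2p \geq d - 2 - \dim x, \qquad\qquad \mbox{(b)} \ \ 2q \geq \dim y - 1.
\]
Let $c$ be the largest of the constants in Proposition~\ref{relative cells}, for our value of $s$ and $1 \leq j \leq d$.

To count the pairs satisfying (a), fix $v$, $x$, and $p$, and let $\cY$ be the set of ridges $R$ that occur with them. We have $p \geq 1$, since $x \neq R$. The boundary of the quotient $P/x$ is a sphere of dimension $d - 2 - \dim x$, so it embeds in $\Sph^{2p}$. The faces of $I$ strictly containing $x$ form a subcomplex of this sphere. The members of $\cY$ give cells with at most $s$ vertices, and a cell outside $I$ lies in at most $t$ of them. Hence Proposition~\ref{relative cells} gives $|\cY| \leq c \, t \, n$, where $n$ is the number of $z \in I$ with $x < z < R$ for some $R \in \cY$. By the choice of $t$, each of these faces has $\mu(z) > rt$. Therefore
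\[
|\cY| \leq \frac{c}{r} \sum_{z > x} \mu(z).
\]
Now sum over $v$, $x$, and $p$. Every chain $v \leq x < z \leq R'$ from a vertex to a ridge lies in a complete flag, and each flag contains at most $d^2$ such chains. So at most $c \, d^3 \, \Phi(P)/r$ pairs satisfy (a).

To count the pairs satisfying (b), fix $R$, $y$, and $q$, and let $\cY$ be the set of vertices $v$ that occur with them. Since $\lambda(y) > t \geq 2$, we have $\dim y \geq 2$, and hence $q \geq 1$. The boundary of the polar polytope of $y$ is a sphere of dimension $\dim y - 1$, so it embeds in $\Sph^{2q}$. The duals of the proper faces of $y$ that lie in $J$ form a subcomplex. The members of $\cY$ give facets with at most $s$ vertices, and the dual of a face outside $J$ lies in at most $t$ of them. As before, Proposition~\ref{relative cells} and the choice of $t$ give
\[
|\cY| \leq \frac{c}{r} \sum_{\emptyset \neq z < y} \lambda(z).
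\]
Summing over $R$, $y$, and $q$ shows that at most $c \, d^3 \, \Phi(P)/r$ pairs satisfy (b). The proposition follows, with $c' = 2(2s+1) \, c \, d^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each pair in $\cP$ belongs to at most $2s^d$ complete flags. By Proposition~\ref{pairs},
\[
\varepsilon \, \Phi(P) \leq 2 s^d \, |\cP| \leq \frac{2 s^d c'}{r} \, \Phi(P) + 2 s^d c'' f_k(P).
\]
Since $c'$ does not depend on $r$, we may choose $r \geq 4 s^d c'/\varepsilon$. Then $\Phi(P) \leq (4 s^d c''/\varepsilon) f_k(P)$.
\end{proof}

\begin{example}[Cyclic polytopes] \label{cyclic}
Let $P$ be a cyclic $d$-polytope with $n$ vertices. Its ridges are simplices, and $\Phi(P)$ has order $n^{\lfloor d/2 \rfloor}$, while $f_k(P) \leq n^{k+1}$. So Theorem~\ref{simple ridges} fails for $k < \lfloor d/2 \rfloor - 1$. The polar of $P$ is simple, and shows that the theorem fails for $k > \lceil d/2 \rceil$.
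\end{example}

\begin{example}[Low dimensions] \label{five}
For $d \leq 4$, all ridges are simple. For $d = 5$, let $R$ be a ridge with $n$ vertices. Its graph is planar, with minimum degree at least three and average degree less than six. So more than $n/2$ of its vertices have degree at most eight. These vertices lie in more than $3n$ flags of $R$, and $R$ has fewer than $12n$ flags in all. Hence every $5$-polytope satisfies the hypothesis of Theorem~\ref{main}, with $D = 8$ and $\varepsilon = 1/4$.
\end{example}

\section{Appendix: Matrices of low rank}

Here we prove Proposition~\ref{filling}. For the sake of induction on the number of colors, we allow $\cS$ to be any finite indexed family of sets having one element of each color. Distinct members may then agree in every color. Definition~\ref{matrix chains} applies without change.

Introduce an indeterminate $\xi_u$ for each $u \in V$. For $C \subset [s]$ and an $\cS \times \cS$ matrix $B$, define a matrix over $\F(\xi)$ by
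\[
B^C(S,S') = B(S,S') \prod_{a \in C} (\xi_{S_a} - \xi_{S'_a}).
\]
Expanding the product shows that $\rk B^C \leq 2^{|C|} \rk B$. The next lemma is a partial converse. Its proof differentiates a rank decomposition, a device also used for tensors by Cohen and Moshkovitz \cite{CM23}.

\begin{lemma} \label{derivative}
There is a matrix over $\F$, of rank at most $2^{|C|} \rk B^C$, that agrees with $B$ on all pairs that differ in every color of $C$.
\end{lemma}

\begin{proof}
Let $\mathcal{Q} \subset \cS$ index a basis for the row space of $B^C$, and write
\[
B^C(S,S') = \sum_{Q \in \mathcal{Q}} \alpha_{S,Q} \, B^C(Q,S'),
\]
with $\alpha_{S,Q} \in \F(\xi)$. For $T \subset C$, let $\partial_{S,T}$ be the product of the derivations $\partial/\partial \xi_{S_a}$ for $a \in T$. Suppose $S$ and $S'$ differ in every color of $C$, and apply $\partial_{S,C}$ to both sides. None of the variables $\xi_{S'_a}$ is differentiated, so the Leibniz rule gives
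\[
B(S,S') = \sum_{Q \in \mathcal{Q}} \ \sum_{T \subset C} \Big( \mathbf{1}_{S_T = Q_T} \cdot \partial_{S, C \smallsetminus T} \, \alpha_{S,Q} \Big) \Big( B(Q,S') \prod_{a \in C \smallsetminus T} (\xi_{Q_a} - \xi_{S'_a}) \Big).
\]
Each summand is a function of $S$ times a function of $S'$. So the right side, evaluated on all pairs, is a matrix over $\F(\xi)$ with the required rank and entries. Since $\F$ is infinite, we may specialize $\xi$ to a point where all of its entries are defined.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{filling}]
We argue by induction on $s$, for all $i$ and all families $\cS$ at once. If $s = 0$, then every cycle is zero. Suppose $s \geq 1$, and partition $\cS$ into blocks according to the element of color $s$.

First let $i = 0$, and put $C = [s-1]$. If $S$ and $S'$ lie in different blocks, then either they agree in a color of $C$ or $B(S,S') = 0$. In both cases $B^C(S,S') = 0$. So $B^C$ is block diagonal, and the ranks of its blocks sum to at most $2^{s-1} \rk B$. Applying Lemma~\ref{derivative} in each block gives $A_{\{s\}} \in L_{\{s\}}$, of rank at most $4^{s-1} \rk B$, such that $B + A_{\{s\}}$ vanishes on all pairs that differ in every color of $C$. Thus $B + A_{\{s\}}$ is a $0$-cycle for the colors $[s-1]$, and induction provides the remaining components of $A$.

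Now let $i \geq 1$. For $T \subset [s-1]$ of size $i-1$, put $B'_T = B_{T \cup s}$. Then $B'$ is an $(i-1)$-cycle for the colors $[s-1]$. For $i \geq 2$, this is part of the equation $\partial B = 0$. For $i = 1$, it holds because $B_{\{s\}} = \sum_{a < s} B_{\{a\}}$. Every $B'_T$ is block diagonal, and rank is additive over blocks. So, applying the inductive hypothesis in each block, we obtain a matrix $i$-chain $A'$ for the colors $[s-1]$ with
\[
\partial A' = B', \qquad A'_T \in L_{T \cup s}, \qquad \|A'\| \leq c_{s-1} \|B\|.
\]
Define a matrix $(i+1)$-chain $A''$ by setting $A''_{T \cup s} = A'_T$ and letting all other components be zero. Then $B + \partial A''$ is a cycle whose components vanish on all sets containing $s$, and its size is at most $(1 + s \, c_{s-1})\|B\|$. By induction again, it is the boundary of a chain $A'''$ of size at most $c_{s-1}(1 + s \, c_{s-1})\|B\|$. The chain $A = A'' + A'''$ has the required properties.
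\end{proof}

\begin{thebibliography}{KNN16}

\bibitem[AB06]{AB06}
R.~Aharoni and E.~Berger, \emph{The intersection of a matroid and a simplicial complex}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4895--4917.

\bibitem[Adi18]{Adiprasito18}
K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, preprint, arXiv:1812.10454, 2018.

\bibitem[AH00]{AH00}
R.~Aharoni and P.~Haxell, \emph{Hall's theorem for hypergraphs}, J. Graph Theory \textbf{35} (2000), 83--88.

\bibitem[BP26]{BP26}
A.~Bondarenko and D.~Poliakova, \emph{Flags, faces and Kalai's $3^d$ conjecture}, preprint, arXiv:2612.40105.

\bibitem[CM23]{CM23}
A.~Cohen and G.~Moshkovitz, \emph{Partition and analytic rank are equivalent over large fields}, Duke Math. J. \textbf{172} (2023), 2433--2470.

\bibitem[DS22]{DS22}
S.~Dzhenzher and A.~Skopenkov, \emph{A quadratic estimation for the K\"uhnel conjecture on embeddings}, preprint, arXiv:2208.04188, 2022.

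\bibitem[FK19]{FK19}
R.~Fulek and J.~Kyn\v{c}l, \emph{$\mathbb{Z}_2$-genus of graphs and minimum rank of partial symmetric matrices}, 35th International Symposium on Computational Geometry, LIPIcs, vol.~129, 2019.

\bibitem[FKT94]{FKT94}
M.~Freedman, V.~Krushkal, and P.~Teichner, \emph{Van Kampen's embedding obstruction is incomplete for $2$-complexes in $\R^4$}, Math. Res. Lett. \textbf{1} (1994), 167--176.

\bibitem[Kal17]{Kalai17}
G.~Kalai, \emph{Problems for Imre B\'ar\'any's birthday}, Discrete Geometry and Convexity in Honour of Imre B\'ar\'any, Alfr\'ed R\'enyi Institute of Mathematics, Budapest, 2017, pp.~59--65.

\bibitem[Kho86]{Khovanskii86}
A.~Khovanskii, \emph{Hyperplane sections of polyhedra, toroidal manifolds, and discrete groups in Lobachevskii space}, Funct. Anal. Appl. \textbf{20} (1986), 41--50.

\bibitem[KM05]{KM05}
G.~Kalai and R.~Meshulam, \emph{A topological colorful Helly theorem}, Adv. Math. \textbf{191} (2005), 305--311.

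\bibitem[KNN16]{KNN16}
G.~Kalai, E.~Nevo, and I.~Novik, \emph{Bipartite rigidity}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5515--5545.

\bibitem[Mes01]{Meshulam01}
R.~Meshulam, \emph{The clique complex and hypergraph matching}, Combinatorica \textbf{21} (2001), 89--94.

\bibitem[Nik82]{Nikulin82}
V.~Nikulin, \emph{On the classification of arithmetic groups generated by reflections in Lobachevsky spaces}, Math. USSR-Izv. \textbf{18} (1982), 99--123.

\bibitem[Par18]{Parsa18}
S.~Parsa, \emph{On the links of vertices in simplicial $d$-complexes embeddable in the Euclidean $2d$-space}, Discrete Comput. Geom. \textbf{59} (2018), 663--679.

\bibitem[Ste47]{Steenrod47}
N.~Steenrod, \emph{Products of cocycles and extensions of mappings}, Ann. of Math. (2) \textbf{48} (1947), 290--320.

\bibitem[vK33]{vanKampen33}
E.~van Kampen, \emph{Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 72--78.

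\bibitem[Zie95]{Ziegler95}
G.~Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics, vol.~152, Springer-Verlag, New York, 1995.

\end{thebibliography}

\end{document}
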